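\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\T}{\mathsf T}
\newcommand{\Lox}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
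\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Coxeter polynomials of Gorenstein algebras]{Gorenstein algebras with prescribed Coxeter polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $k$ be a field and $f$ a monic integer polynomial of positive degree. We prove that $f$ is the Coxeter polynomial of a finite-dimensional Gorenstein $k$-algebra with nonsingular Cartan matrix if and only if $f$ is palindromic. It is the Coxeter polynomial of a positively graded Gorenstein $k$-algebra if and only if it is palindromic or antipalindromic and differs from $t-1$. This solves the realization problem of Lenzing and de la Pe\~na for these two classes, in every degree. The algebras are built from positive bases of bilinear lattices, trivial extensions and attached $2$-cycles. We also determine which numerical Coxeter polynomials occur and, in the graded case, which singular ones occur. We do not decide whether the Coxeter polynomial of every Gorenstein algebra is palindromic or antipalindromic.
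\end{abstract}
\subjclass[2020]{16G20, 16E20, 16E35, 16E65}
\keywords{Coxeter polynomial, Gorenstein algebra, Cartan matrix, bilinear lattice, graded algebra, trivial extension}
\maketitle
\tableofcontents

\section{Introduction}
The perfect derived category of a finite-dimensional Gorenstein algebra has a Serre functor. Its action on the Grothendieck group gives a derived invariant, the Coxeter polynomial. This polynomial is easy to compute for a given algebra, but it is much less clear which polynomials arise. We answer this question for Gorenstein algebras with nonsingular Cartan matrix and for positively graded Gorenstein algebras.

We fix an arbitrary field $k$. Algebras are nonzero finite-dimensional $k$-algebras, and $D=\Hom_k(-,k)$. An algebra $A$ is \emph{Gorenstein} if $DA$ has finite projective dimension on both sides. In this case $\nu_A=-\Lox_ADA$ is an autoequivalence of $\per A$, and the \emph{Coxeter polynomial} of $A$ is
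\[
 \varphi_A(t)=\det\bigl(t+[\nu_A]\ \big|\ K_0(\per A)\bigr).
\]
It is monic, and its degree is the number of simple modules. If the Cartan matrix $C_A$ is nonsingular, then $\varphi_A$ is the characteristic polynomial of the classical Coxeter matrix $-C_A^{\T}C_A^{-1}$. A polynomial $f$ of degree $n$ is \emph{palindromic} if $t^nf(t^{-1})=f(t)$, and \emph{antipalindromic} if $t^nf(t^{-1})=-f(t)$.

Lenzing and de la Pe\~na raised the problem of characterizing the Coxeter polynomials of a given class of algebras; see \cite{LP} and the formulation in \cite[Problem~2.8]{Mroz}. Most work on this invariant concerns algebras of finite global dimension. Over an algebraically closed field, these satisfy an arithmetic restriction. Indeed $\det C_A=\pm1$ by \cite{Eilenberg}, so
\[
 \varphi_A(-1)=\det(C_A^{\T}-C_A)/\det C_A
\]
is a square up to sign. Mr\'oz \cite{Mroz} recently began a systematic study of the Gorenstein case, with the realization problem as a motivation. He factors $\varphi_A$ into a singular and a numerical part and shows that the numerical part is palindromic. He also shows that $\varphi_A$ is palindromic or antipalindromic for gentle and for selfinjective algebras. He asks whether this holds for all Gorenstein algebras, and when the antipalindromic case occurs \cite[Problems~3.12(i) and (ii)]{Mroz}.

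These results give necessary conditions. We prove that no arithmetic restriction remains in the Gorenstein case. Call $A$ \emph{positively graded} if $A=\bigoplus_{d\ge0}A_d$ with $A_0$ semisimple, and \emph{elementary} if $A/\rad A\cong k^n$.

\begin{thm}\label{thm:main}
Let $f\in\bbZ[t]$ be monic of positive degree.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a Gorenstein $k$-algebra $A$ with $\det C_A\ne0$ and $\varphi_A=f$ if and only if $f$ is palindromic.
\item There is a positively graded Gorenstein $k$-algebra $A$ with $\varphi_A=f$ if and only if $f$ is palindromic or antipalindromic and $f\ne t-1$.
\end{enumerate}
In both cases $A$ can be chosen elementary and positively graded, with Cartan matrix of corank at most one.
\end{thm}

Theorem~\ref{thm:main} falls short of a classification for all Gorenstein algebras. We do not exclude that some algebra with no positive grading, and with Cartan matrix of corank at least two, has a Coxeter polynomial which is neither palindromic nor antipalindromic. Thus \cite[Problem~3.12(i)]{Mroz} is not settled here. By the theorem, a positive answer to it would complete the classification.

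The necessity in (i) is classical. The necessity in (ii) comes from Proposition~\ref{prp:graded}, which also says when a positively graded algebra is in the antipalindromic case. Most of the paper concerns existence. Proposition~\ref{prp:gluing} realizes certain bilinear lattices by gluing a selfinjective algebra to a quadratic monomial algebra of finite global dimension. Lemmas~\ref{lem:odd} and~\ref{lem:even} provide lattices with prescribed polynomial. The hardest case is $f(-1)<0$, in which the Cartan determinant must be negative. Lemma~\ref{lem:negative} treats it by splitting off an indefinite binary form. Two one-parameter families, of degrees two and four, escape this argument, and Proposition~\ref{prp:special} realizes them by trivial extensions. Proposition~\ref{prp:cycle} multiplies a Coxeter polynomial by $t-1$.

Section~\ref{sec:prelim} contains the conventions, and Section~\ref{sec:graded} the argument with graded Cartan matrices. We pass from lattices to algebras in Section~\ref{sec:positive} and construct the lattices in Section~\ref{sec:lattices}. Trivial extensions and attached $2$-cycles are the subject of Section~\ref{sec:constructions}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:factors} we apply it to the singular and numerical factors.

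\section{Preliminaries}\label{sec:prelim}
Modules are finitely generated right modules unless a side is indicated. Paths in a quiver are composed from left to right.

\subsection{Gorenstein algebras and Coxeter polynomials}
Let $e_1,\ldots,e_n$ be orthogonal idempotents of $A$ such that the modules $P_i=e_iA$ represent the indecomposable projectives. The indecomposable injectives are $I_i=D(Ae_i)$. The \emph{dimension vector} of a module $X$ is the row $(\dim_kXe_j)_j$, and the \emph{Cartan matrix} is
\[
 C_A=(\dim_ke_iAe_j)_{i,j}.
\]
The dimension vectors of $P_i$ and $I_i$ are the $i$th rows of $C_A$ and $C_A^{\T}$. The classes $[P_i]$ form a basis of $K_0(\per A)$.

If $A$ is Gorenstein, then $\nu_A$ is an autoequivalence of $\per A$ sending $P_i$ to $I_i$ \cite{Happel}. Moreover, $DA$ is then a tilting module with endomorphism algebra $A$. Hence it is invertible under $\Lox_A$ in the derived category of bimodules \cite{Rickard}.

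\begin{dfn}[{\cite[Definition~2.5 and Remark~2.9]{Mroz}}]
The \emph{Coxeter transformation} of a Gorenstein algebra $A$ is the automorphism $\Phi_A=-[\nu_A]$ of $K_0(\per A)$. Its characteristic polynomial is denoted by $\varphi_A$.
\end{dfn}

Define $N_A\in\GL_n(\bbZ)$ by $[I_i]=\sum_j(N_A)_{ij}[P_j]$. Then
\begin{equation}\label{eq:serre}
 C_A^{\T}=N_AC_A,\qquad \varphi_A(t)=\det(t+N_A).
\end{equation}
Transposition gives $C_A=C_A^{\T}N_A^{\T}$. For a row vector $x$, it follows that $xC_A=0$ if and only if $xN_AC_A=0$. Hence the kernel of the dimension vector map on $K_0(\per A)$ is stable under $\Phi_A$. This kernel is the \emph{radical} of the Euler form.

\begin{dfn}[{\cite[Theorem~A and Section~4]{Mroz}}]
The \emph{singular Coxeter polynomial} $\varphi_A^R$ is the characteristic polynomial of $\Phi_A$ on the radical. The \emph{numerical Coxeter polynomial} is $\varphi_A^N=\varphi_A/\varphi_A^R$.
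\end{dfn}

By \cite[Theorem~A]{Mroz}, $\varphi_A^N$ is a monic palindromic integer polynomial of degree $\rk C_A$.

\subsection{Bilinear lattices}
A \emph{bilinear lattice} $L=(R,\chi)$ is a free abelian group $R$ of finite positive rank with a bilinear form $\chi:R\times R\to\bbZ$ whose Gram matrix $C$ is nonsingular. The form need not be symmetric. We put
\[
 \det\chi=\det C,\qquad
 \varphi_L(t)=\frac{\det(tC+C^{\T})}{\det C}.
\]
Both are independent of the basis. The polynomial $\varphi_L$ is palindromic, as one sees by transposing. It is unchanged when $L$ is replaced by $-L=(R,-\chi)$.

We say that an algebra $A$ \emph{realizes} $L$ if $C_A$ is the Gram matrix of $L$ in some basis. If such an algebra is Gorenstein, then \eqref{eq:serre} gives
\begin{equation}\label{eq:realize}
 \varphi_A=\varphi_L.
\end{equation}

Write $R_\bbR=R\otimes\bbR$. An \emph{open cone} is a nonempty open subset of $R_\bbR$ stable under positive scalars.

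\begin{lem}\label{lem:cone}
Let $\Omega\subset R_\bbR$ be an open cone on which $\chi(x,x)>0$. There is a convex open cone $\Omega_0\subset\Omega$ which contains a basis of $R$ and satisfies $\chi(x,y)>0$ for all $x,y\in\Omega_0$.
\end{lem}
\begin{proof}
Choose a primitive vector $v_1\in R\cap\Omega$. Let $\Omega_0$ be the cone over a small open ball around $v_1$. The inequality holds by continuity. Complete $v_1$ to a basis $v_1,\ldots,v_r$. For large $p$, the basis $v_1,v_2+pv_1,\ldots,v_r+pv_1$ lies in $\Omega_0$.
\end{proof}

\section{Graded Cartan matrices}\label{sec:graded}
A grading replaces a singular Cartan matrix by a nonsingular matrix over $\bbQ(q)$, to which the classical argument applies. Graded Cartan matrices were used by Wilson \cite{Wilson} to study the Cartan determinant.

Let $A=\bigoplus_{d\ge0}A_d$. The ideal $A_{>0}$ is nilpotent, so the idempotents $e_i$ can be chosen in $A_0$. Put
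\[
 C(q)=\Bigl(\sum_d q^d\dim_ke_iA_de_j\Bigr)_{i,j},\qquad \Delta(q)=\det C(q).
\]
Then $C(1)=C_A$ and $C(0)=C_{A_0}$. If $A_0$ is semisimple, then $C(0)$ is diagonal with positive diagonal entries, so $\Delta\neq0$.

\begin{prp}\label{prp:graded}
Let $A=\bigoplus_{d\ge0}A_d$ be Gorenstein with $\Delta\ne0$, and let $\epsilon$ be the order of vanishing of $\Delta$ at $q=1$. Then
\[
 t^n\varphi_A(t^{-1})=(-1)^\epsilon\varphi_A(t).
\]
\end{prp}
\begin{proof}
A minimal graded projective resolution remains minimal when the grading is forgotten, and its terms are sums of shifts of the $P_j$; see \cite{GG}. Thus each $I_i$ has a finite graded projective resolution. Its graded dimension vector is the $i$th row of $C(q^{-1})^{\T}$. Taking alternating sums gives a matrix $N(q)$ over $\bbZ[q^{\pm1}]$ with
\[
 C(q^{-1})^{\T}=N(q)C(q),\qquad N(1)=N_A.
\]
Hence $\det N(q)=\Delta(q^{-1})/\Delta(q)$, and $\det N_A=(-1)^\epsilon$. Over $\bbQ(q)$ we also have
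\[
 N(q^{-1})^{\T}=\bigl(C(q^{-1})^{\T}\bigr)^{-1}C(q)
 =C(q)^{-1}N(q)^{-1}C(q).
\]
Therefore
\[
 \det\bigl(1+tN(q)\bigr)=\det N(q)\cdot\det\bigl(t+N(q^{-1})\bigr).
\]
This is an identity in $\bbZ[t,q^{\pm1}]$. The assertion is its value at $q=1$.
\end{proof}

\section{Positive bases of bilinear lattices}\label{sec:positive}
Here we give a sufficient condition for a bilinear lattice to be realized by a Gorenstein algebra. Lattices of determinant one are treated first.

\subsection{Products of elementary matrices}
For $i\ne j$, let $E_{ij}\in\SL_r(\bbZ)$ be the identity matrix with an additional entry $1$ in position $(i,j)$. Let $\calP$ be the monoid generated by these matrices. It is stable under transposition and under conjugation by permutation matrices.

The algebras in the next lemma are iterated twisted tensor products in the sense of Orlov, who used their dg versions to realize every matrix in $\SL_r(\bbZ)$ as an Euler matrix \cite{Orlov}. We need ordinary algebras, and so can use only the matrices in $\calP$.

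\begin{lem}\label{lem:word}
Every matrix in $\calP$ is the Cartan matrix of an elementary positively graded algebra of finite global dimension.
\end{lem}
\begin{proof}
Let the matrix be $E_{i_1j_1}\cdots E_{i_pj_p}$. Take the quiver with vertices $1,\ldots,r$ and arrows $a_l:i_l\to j_l$ for $1\le l\le p$. Let $H$ be its path algebra modulo the paths $a_la_{l'}$ with $l>l'$, graded by path length. The quiver has no loops, so the paths with strictly increasing indices form a basis of $H$. Expanding the product shows that it equals $C_H$.

The radical of $e_iH$ is the direct sum of the $a_lH$ with $i_l=i$. The kernel of $e_{j_l}H\to a_lH$ is the direct sum of the $a_{l'}H$ with $l'<l$ and $i_{l'}=j_l$. By induction on $l$, every $a_lH$ has finite projective dimension. Hence so does every simple module.
\end{proof}

The following lemma is an elementary lexicographic analogue of Karu's local strong factorization theorem \cite{Karu}. We also have to keep track of the order of the basis vectors.

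\begin{lem}\label{lem:factor}
If $C\in\SL_r(\bbZ)$ has positive entries, then $CW\in\calP$ for some $W\in\calP$.
\end{lem}
\begin{proof}
\emph{Step 1.}
Order $\bbZ^r$ lexicographically. Call $X\in\GL_r(\bbZ)$ \emph{admissible} if its rows are positive in this order. A \emph{subtraction} replaces a row $x_i$ by $x_i-x_j$, where $x_j<x_i$ is another row. It produces an admissible matrix $X'$ with $X=E_{ij}X'$. We claim that any two admissible matrices can be brought, by subtractions, to matrices with the same set of rows.

This is clear for $r=1$. Let $r>1$. The first column of an admissible matrix is nonnegative. If two rows have nonzero first entries, subtracting the smaller from the larger decreases the sum of that column. We can therefore arrange, in each of the two matrices, that only one row has a nonzero first entry. By unimodularity this entry is $1$, and the other rows form a positive basis of $0\oplus\bbZ^{r-1}$. By induction, these other rows can be made the same set $\{y_2,\ldots,y_r\}$ in both matrices. The remaining rows $x$ and $x'$ satisfy
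\[
 x-\sum_ia_iy_i=x'-\sum_ib_iy_i
\]
for some integers $a_i,b_i\ge0$. Both sides are reached by subtractions, which proves the claim.

Apply the claim to $C$ and the identity matrix. We get $C=W_1\Pi X$ and $1=W_2X$, where $W_1,W_2\in\calP$ and $\Pi$ is a permutation matrix. Thus
\begin{equation}\label{eq:perm}
 CW_2=W_1\Pi,\qquad \det\Pi=1.
\end{equation}

\medskip\noindent\emph{Step 2.}
Let $\Gamma$ be the set of permutation matrices $\Pi$ such that $\Pi B\in\calP$ for some $B\in\calP$. It contains the identity and is stable under conjugation by permutation matrices. If $B_1,B_2,\Pi_1B_1,\Pi_2B_2\in\calP$, then
\[
 \Pi_1\Pi_2B_2B_1=\bigl(\Pi_1(\Pi_2B_2)\Pi_1^{-1}\bigr)(\Pi_1B_1)\in\calP.
\]
So $\Gamma$ is a normal subgroup of the symmetric group. The two matrices
\[
 E_{32}E_{13}E_{21}=\begin{pmatrix}1&0&1\\1&1&0\\1&1&1\end{pmatrix},\qquad
 E_{23}E_{12}E_{31}=\begin{pmatrix}1&1&0\\1&1&1\\1&0&1\end{pmatrix}
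\]
differ by a cyclic permutation of the rows. Hence $\Gamma$ contains a $3$-cycle when $r\ge3$, and it contains all even permutations for every $r$. For $\Pi$ as in \eqref{eq:perm}, choose $B\in\calP$ with $\Pi B\in\calP$, and put $W=W_2B$.
\end{proof}

\begin{prp}\label{prp:unimodular}
Let $(R,\chi)$ be a bilinear lattice with $\det\chi=1$, and let $\Omega$ be an open cone on which $\chi(x,x)>0$. There is a basis of $R$ contained in $\Omega$ whose Gram matrix is the Cartan matrix of an elementary positively graded algebra of finite global dimension.
\end{prp}
\begin{proof}
Choose $\Omega_0$ and a basis $x_1,\ldots,x_r\in\Omega_0$ by Lemma~\ref{lem:cone}. Its Gram matrix $C$ has positive entries. Let $W$ be as in Lemma~\ref{lem:factor}. The vectors $\sum_iW_{ij}x_i$ form a basis of $R$ contained in $\Omega_0$, and their Gram matrix is $W^{\T}(CW)\in\calP$. Now apply Lemma~\ref{lem:word}.
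\end{proof}

\subsection{Gluing to a selfinjective algebra}
\begin{lem}\label{lem:selfinj}
Let $Q$ be a positive integer, or a symmetric $2\times2$ integer matrix with all entries at least two. There is an elementary positively graded algebra $\La_Q$ with Cartan matrix $Q$ such that $I_a\cong P_a$ for every vertex $a$.
\end{lem}
\begin{proof}
For $Q=(m)$ take $k[x]/(x^m)$. In the second case take a quiver with two vertices, $Q_{aa}-2$ loops at $a$, and $Q_{12}$ arrows in each direction. Choose an involution $\alpha\mapsto\alpha^*$ of the arrows which exchanges sources and targets. Let $\La_Q$ have a basis consisting of $e_1,e_2$ in degree zero, the arrows in degree one, and elements $z_a\in e_a\La_Qe_a$ in degree two. For an arrow $\alpha$ with source $a$, put $\alpha\alpha^*=z_a$. All other products of basis elements of positive degree are zero.

The Cartan matrix is $Q$. Let $\tau$ be the sum of the coefficients of $z_1$ and $z_2$. The form $\tau(xy)$ pairs $e_a$ with $z_a$ and $\alpha$ with $\alpha^*$. It is symmetric and nondegenerate, so $\La_Q$ is a symmetric algebra.
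\end{proof}

Let $Q$ be a nonsingular symmetric form on $\bbZ^s$, let $(R,\chi)$ be a bilinear lattice, and let $\omega:R\to\bbZ^s$ be a homomorphism. We denote by $L(Q,\omega,\chi)$ the group $\bbZ^s\oplus R$ with the form
\[
 \bigl\langle(u,x),(v,y)\bigr\rangle=Q(u,v)+Q(u,\omega y)+\chi(x,y).
\]
Note that $-L(Q,\omega,\chi)=L(-Q,\omega,-\chi)$.

\begin{prp}\label{prp:gluing}
Let $s\in\{1,2\}$. Assume that $\det\chi=1$, that $\omega$ has rank $s$, and that some $y\in R_\bbR$ satisfies
\begin{equation}\label{eq:positive}
 \chi(y,y)>0,\qquad Q(\omega y,\omega y)>0.
\end{equation}
Then $L(Q,\omega,\chi)$ is realized by an elementary positively graded Gorenstein algebra.
\end{prp}
\begin{proof}
\emph{Step 1.}
The solutions of \eqref{eq:positive} form an open cone $\Omega$. Since $\omega$ has rank $s$, the image $\omega\Omega$ is an open cone in $\bbR^s$, and $Q(u,u)>0$ on it. Apply Lemma~\ref{lem:cone} to this image. We obtain a basis $(u_a)$ of $\bbZ^s$, lying in a convex subcone of $\omega\Omega$, such that all $Q_{ab}=Q(u_a,u_b)$ are positive. If $s=2$, replace it by $u_1+u_2,\ u_1+2u_2$, so that all $Q_{ab}\ge2$.

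The vectors $y\in\Omega$ for which $\omega y$ has positive coordinates in this basis form an open cone. It is nonempty because $\sum_au_a\in\omega\Omega$. Proposition~\ref{prp:unimodular} gives a basis $(x_j)$ of $R$ in this cone, and an algebra $H$ of finite global dimension with $C_H=(\chi(x_i,x_j))$. Write $\omega x_j=\sum_aw_{aj}u_a$, so that $w_{aj}>0$.

\medskip\noindent\emph{Step 2.}
Let $\La$ be the algebra of Lemma~\ref{lem:selfinj} for the matrix $(Q_{ab})$, and let $S_j$ be the simple right $H$-modules. Put
\[
 M=\bigoplus_{a,j}(\La e_a\otimes_kS_j)^{\oplus w_{aj}},\qquad
 A=\begin{pmatrix}\La&M\\0&H\end{pmatrix}.
\]
We have $\dim_ke_bMe_j=\sum_aQ_{ba}w_{aj}=Q(u_b,\omega x_j)$. Thus $A$ realizes $L(Q,\omega,\chi)$. It is elementary, and it is positively graded once each $S_j$ is placed in degree one.

\medskip\noindent\emph{Step 3.}
The Gorenstein property is a case of Chen's criterion for triangular matrix rings \cite{Chen}. We give the short argument. Let $e=1_\La$ and $e'=1_H$.

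Since $e'A=H$, every right $H$-module has finite projective dimension over $A$. Hence so does $\La=eA/M$. The right module $DA$ is an extension of the $\La$-module $D(eA)$ by an $H$-module. As a left $\La$-module, $eA=\La\oplus M$ is projective. Since $\La$ is selfinjective, $D(eA)$ is projective over $\La$. So $DA$ has finite projective dimension on the right.

Since $Ae=\La$, projective left $\La$-modules are projective over $A$. In particular $H=Ae'/M$ has projective dimension at most one, and every left $H$-module has finite projective dimension over $A$. The left module $DA$ is an extension of an $H$-module by $D(Ae)=D\La$, which is projective. So $DA$ has finite projective dimension on the left.
\end{proof}

\section{Bilinear lattices with prescribed polynomial}\label{sec:lattices}
In this section $g\in\bbZ[t]$ is monic and palindromic of odd degree $2d+1$, and $\sigma=(-1)^d$. We attach to $g$ a lattice of determinant one, and then add one basis vector to reach the polynomials of even degree.

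\subsection{Odd degree}
The construction below is a variant of the trace forms on Alexander modules used in knot theory; compare \cite{Trotter}. Put
\[
 R=\bbZ[z^{\pm1}]/(g(z)).
\]
Any $2d+1$ consecutive powers of $z$ form a basis of $R$, and $z\mapsto z^{-1}$ defines a ring involution $x\mapsto\bar x$. Let $\ell(x)$ be the coefficient of $z^d$ when $x$ is written in the basis $z^{-d},\ldots,z^d$. Put $c_j=\ell(z^j)$. The relation $z^{-d-1}g(z)=0$ gives
\begin{equation}\label{eq:c}
 c_{-d-1}=-1,\qquad c_j=0\quad(-d\le j<d),\qquad c_d=1.
\end{equation}
Define
\[
 \chi(x,y)=\sigma\,\ell(\bar xy).
\]

\begin{lem}\label{lem:odd}
The lattice $(R,\chi)$ has determinant one and polynomial $g$. Its form satisfies
\begin{equation}\label{eq:symmetry}
 \chi(y,x)=-\chi(x,z^{-1}y),
\end{equation}
and $\chi(y,y)>0$ for some $y\in R_\bbR$.
\end{lem}
\begin{proof}
In the basis $1,z,\ldots,z^{2d}$, the Gram matrix is
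\[
 C=\sigma\,(c_{j-i})_{i,j}=\sigma\begin{pmatrix}0&U\\-V&0\end{pmatrix}.
\]
By \eqref{eq:c}, $U$ is upper unitriangular of size $d+1$ and $V$ is lower unitriangular of size $d$. Hence $\det C=\sigma^{2d+1}(-1)^{d(d+1)}(-1)^d=1$.

By \eqref{eq:c}, the identity $\ell(\bar x)=-\ell(z^{-1}x)$ holds for $x=z^j$ with $|j|\le d$. So it holds for all $x$, and \eqref{eq:symmetry} follows. Consequently
\begin{equation}\label{eq:pencil}
 t\chi(x,y)+\chi(y,x)=\chi\bigl(x,(t-z^{-1})y\bigr).
\end{equation}
The polynomial of the lattice is therefore the characteristic polynomial of multiplication by $z^{-1}$. The involution conjugates this map to multiplication by $z$, whose characteristic polynomial is $g$.

Finally, $C$ has odd size and positive determinant, so it has a positive real eigenvalue. A corresponding eigenvector $y$ satisfies $y^{\T}Cy>0$.
\end{proof}

\subsection{Even degree}
Let $w:R\to\bbZ$ be the nonzero homomorphism $w(y)=\chi(z,y)$. For a nonzero integer $m$, put
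\[
 L_m=L\bigl((m),w,\chi\bigr).
\]

\begin{lem}\label{lem:even}
The polynomial of $L_m$ is $(t+1)g(t)+m(-t)^{d+1}$.
\end{lem}
\begin{proof}
Regard $w$ as a column vector and put $T=tC+C^{\T}$, so that $\det T=g$. Taking a Schur complement, we find
\begin{equation}\label{eq:schur}
 \varphi_{L_m}=\frac1m\det\begin{pmatrix}m(t+1)&mt\,w^{\T}\\ mw&T\end{pmatrix}
 =(t+1)g-mt\,g\,w^{\T}T^{-1}w.
\end{equation}
Let $y=-(t-z^{-1})^{-1}\in R\otimes\bbQ(t)$. By \eqref{eq:pencil} and \eqref{eq:symmetry},
\[
 t\chi(x,y)+\chi(y,x)=-\chi(x,1)=w(x)
\]
for all $x$. Thus $Ty=w$, and
\[
 w^{\T}T^{-1}w=w(y)=-\sigma h(t),\qquad
 h(t)=\ell\Bigl(\frac{z^{-1}}{t-z^{-1}}\Bigr).
\]
The expansions of $h$ at $\infty$ and at $0$ are
\[
 \sum_{j\ge1}c_{-j}t^{-j}\qquad\text{and}\qquad -\sum_{j\ge0}c_jt^j.
\]
The product $gh$ is a polynomial. By \eqref{eq:c}, it has degree $d$ and leading coefficient $-1$, and it is divisible by $t^d$. Hence $gh=-t^d$ and $g\,w^{\T}T^{-1}w=(-t)^d$. Substitute this in \eqref{eq:schur}.
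\end{proof}

For $m<0$, the given decomposition of $L_m$ does not satisfy \eqref{eq:positive}. Passing to $-L_m$ does not help, because $\det(-\chi)=-1$. We therefore move one vector from $R$ to the symmetric part.

\begin{lem}\label{lem:negative}
Assume that $m<0$, $d\ge1$ and $g\ne(t+1)(t-1)^2$. Then $L_m$ or $-L_m$ is realized by an elementary positively graded Gorenstein algebra.
\end{lem}
\begin{proof}
\emph{Step 1.}
Put $v=1+\sigma z^d$ and $x_0=z^d$. Since $d\ge1$, \eqref{eq:c} gives
\begin{equation}\label{eq:values}
 \begin{gathered}
 \chi(v,v)=1,\qquad \chi(v,x_0)=\sigma,\qquad \chi(x_0,v)=\chi(x_0,x_0)=0,\\
 w(v)=w(x_0)=0.
 \end{gathered}
\end{equation}
Let $R'=\{y\in R:\chi(y,v)=0\}$, and let $\chi'$ be the restriction of $\chi$ to $R'$. Then $x_0\in R'$ and $R=\bbZ v\oplus R'$. The Gram matrix of this decomposition is block triangular, so $\det\chi'=1$. As $R'$ has even rank $2d$, also $\det(-\chi')=1$.

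Grouping $\bbZ v$ with the first summand of $L_m$, we obtain
\[
 L_m\cong L(Q,\omega,\chi'),\qquad Q=\diag(m,1),\qquad
 \omega y=\bigl(w(y),\chi(v,y)\bigr).
\]
The restriction of $w$ to $R'$ is nonzero, since $w\neq0$ and $w(v)=0$. Together with $\omega x_0=(0,\sigma)$, this shows that $\omega$ has rank two.

Consider the following quadratic forms on $R'_\bbR$:
\[
 p_1(y)=\chi(y,y),\qquad p_2(y)=m\,w(y)^2+\chi(v,y)^2.
\]
It suffices to find $y$ with $p_1(y)p_2(y)>0$. Indeed, if both values are positive, Proposition~\ref{prp:gluing} applies to $L(Q,\omega,\chi')$. If both are negative, it applies to $L(-Q,\omega,-\chi')$.

\medskip\noindent\emph{Step 2.}
We show that $p_1\ne0$. Otherwise the symmetrization of $\chi$ vanishes on a hyperplane of $R_\bbR$, and so has rank at most two. By \eqref{eq:pencil}, its radical is the kernel of $1-z^{-1}$ on $R_\bbR$. This kernel has dimension one if $g(1)=0$, and is zero otherwise. Since $2d+1\ge3$, we must have $d=1$ and $g(1)=0$. A monic palindromic cubic has the form $(t+1)(t^2+bt+1)$. Hence $g=(t+1)(t-1)^2$, contrary to the assumption.

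\medskip\noindent\emph{Step 3.}
By \eqref{eq:values}, $p_1(x_0)=0$ and $p_2(x_0)=1$. If $x_0$ is not in the radical of $p_1$, then $p_1$ takes positive values arbitrarily close to $x_0$, where $p_2$ is positive as well.

Suppose that $x_0$ is in the radical of $p_1$. By Steps~1 and~2, we can choose $y\in R'_\bbR$ with $p_1(y)\ne0$ and $w(y)\ne0$. For $\lambda\in\bbR$,
\[
 p_1(y+\lambda x_0)=p_1(y),\qquad
 p_2(y+\lambda x_0)=m\,w(y)^2+\bigl(\chi(v,y)+\sigma\lambda\bigr)^2.
\]
Since $m<0$, the second expression takes both signs. Choose $\lambda$ so that it has the sign of $p_1(y)$.
\end{proof}

\section{Trivial extensions and attached cycles}\label{sec:constructions}
Two further constructions are needed. The first treats the palindromic polynomials left out by Lemma~\ref{lem:negative}. The second produces the antipalindromic polynomials.

\subsection{Trivial extensions by invertible bimodules}
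For an $H$-bimodule $M$, let $H\ltimes M$ be the algebra $H\oplus M$ with $M^2=0$. General results on the Gorenstein property of such algebras can be found in \cite{MY}. We need the following special case, together with the action of the Serre functor.

\begin{lem}\label{lem:trivial}
Let $H$ be Gorenstein, and let $M$ be a finite-dimensional $H$-bimodule which is invertible under $\Lox_H$. Put $F=-\Lox_HM$ and $G=H\ltimes M$. Then $G$ is Gorenstein. Under the identification $K_0(\per H)\cong K_0(\per G)$ given by extension of scalars,
\[
 \Phi_G=[F]^{-1}\Phi_H,\qquad \det C_G=\det(1+[F])\det C_H.
\]
\end{lem}
\begin{proof}
The functor $F$ is an autoequivalence of the derived category of $H$, with quasi-inverse $\RHom_H(M,-)$. It preserves perfect objects. Thus $Y=\Hom_H(M,I_i)\cong F^{-1}I_i$ has a finite projective resolution $P\to Y$, and evaluation gives a quasi-isomorphism $P\otimes_HM\to I_i$.

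The $i$th indecomposable injective $G$-module is $\Hom_H(G,I_i)=Y\oplus I_i$, on which $M$ acts by evaluation. The map $P\to Y$ extends to a map of complexes of $G$-modules
\[
 P\otimes_HG=P\oplus(P\otimes_HM)\longrightarrow Y\oplus I_i.
\]
It is a quasi-isomorphism on both summands. So this injective module has finite projective dimension, and its class corresponds to $[F]^{-1}[I_i]$. The same argument applies to $G^{\mathrm{op}}$. Finally, the dimension vector of $e_iG$ is that of $P_i\oplus FP_i$, which gives the formula for $\det C_G$.
\end{proof}

\begin{prp}\label{prp:special}
Let $a\ge3$ be an integer. Each of
\[
 t^2+at+1,\qquad t^4-at^2+1
\]
is the Coxeter polynomial of an elementary positively graded Gorenstein algebra with nonsingular Cartan matrix.
\end{prp}
\begin{proof}
\emph{Step 1.}
Put $c=a+2$ and
\[
 \La=k[x]/(x^c),\qquad H=\begin{pmatrix}\La&\La\\0&k\end{pmatrix}.
\]
This is one of the algebras of Geiss, Leclerc and Schr\"oer \cite{GLS}. It is positively graded and Gorenstein by Steps~2 and~3 of the proof of Proposition~\ref{prp:gluing}. Its Cartan matrix is $\left(\begin{smallmatrix}c&c\\0&1\end{smallmatrix}\right)$, so $\varphi_H=t^2-at+1$. Thus $\Phi=\Phi_H$ has two real eigenvalues $\lambda^{\pm1}$ with $\lambda>1$.

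An $H$-module is a triple $(X,V,\mu)$, where $X$ is a $\La$-module and $\mu:X\to V$ is $k$-linear. We have
\[
 P_1=(\La,\La,1),\quad P_2=(0,k,0),\quad
 I_1=(D\La,0,0),\quad I_2=(D\La,k,\mathrm{ev}_1).
\]
Since $D\La$ is projective over $\La$, the first syzygy of $I_i$ is a sum of copies of $P_2$. So $I_i$ has projective dimension at most one.

In both $I_1$ and $I_2$ the map $\mu$ is surjective. Its kernel contains the functional taking the coefficient of $x^{c-1}$, which generates $D\La$. In both $P_1$ and $P_2$ the map $\mu$ is injective. Hence a morphism $I_i\to P_j$ kills that generator, and then vanishes on both components. We conclude that $\Ext^j_H(DH,H)=0$ for $j\ne1$.

\medskip\noindent\emph{Step 2.}
There are isomorphisms $D\Tor_j^H(DH,DH)\cong\Ext_H^j(DH,H)$. By Step~1, the bimodule $M=\Tor_1^H(DH,DH)$ is isomorphic to $(DH\Lox_HDH)[-1]$ in the derived category of bimodules. So $M$ is invertible, and it acts on $K_0(\per H)$ by $-\Phi^2$. Lemma~\ref{lem:trivial} shows that $G_1=H\ltimes M$ is Gorenstein with
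\[
 \Phi_{G_1}=-\Phi^{-1},\qquad \det C_{G_1}=c\det(1-\Phi^2)\ne0.
\]
Hence $\varphi_{G_1}=t^2+at+1$.

\medskip\noindent\emph{Step 3.}
Let $e,e'$ be the units of the two factors of $H\times H$. Let $M'$ be the bimodule with $eM'e'=M$, $e'M'e=DH$ and $eM'e=e'M'e'=0$. It is invertible. Its action $[F']$ on the Grothendieck group exchanges the two summands, through the maps $-\Phi^2$ and $-\Phi$. Put $G_2=(H\times H)\ltimes M'$.

By Lemma~\ref{lem:trivial}, $G_2$ is Gorenstein, and $\Phi_{G_2}$ exchanges the two summands through $-\Phi^{-1}$ and $-1$. Therefore
\[
 \varphi_{G_2}=\det(t^2-\Phi^{-1})=t^4-at^2+1,\qquad
 \det C_{G_2}=c^2\det(1-\Phi^3)\ne0.
\]
The algebras $G_1$ and $G_2$ are elementary. The bimodules $M$ and $DH$ inherit gradings from $H$. After shifting them into positive degrees, we obtain positive gradings on $G_1$ and $G_2$.
\end{proof}

\begin{exm}
For $a=3$, the algebra $G_1$ has dimension $55$ and Cartan matrix $\left(\begin{smallmatrix}25&10\\15&5\end{smallmatrix}\right)$, of determinant $-25$. Its Coxeter polynomial is $t^2+3t+1$.
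\end{exm}

\subsection{Attaching a \texorpdfstring{$2$}{2}-cycle}
Let $A$ be elementary, with unit $e$, and fix a vertex $i$. Let $A'$ be obtained from $A$ by adding a vertex $b$ and arrows $\alpha:i\to b$ and $\beta:b\to i$, with the relations
\[
 \alpha\beta=0,\qquad\beta\alpha=0.
\]
Modulo $\alpha\beta$, the element $\beta\alpha$ spans an ideal. Consequently
\begin{equation}\label{eq:basis}
 A'=A\oplus Ae_i\alpha\oplus\beta e_iA\oplus ke_b\oplus\beta\,(e_iAe_i/ke_i)\,\alpha.
\end{equation}
Each summand is isomorphic, as a vector space, to the one obtained by omitting the letters $\alpha$ and $\beta$. This is a gluing of two algebras at a vertex; see \cite{Lu} for Gorenstein properties of such gluings.

\begin{prp}\label{prp:cycle}
If $A$ is Gorenstein, then so is $A'$, and
\[
 \varphi_{A'}=(t-1)\varphi_A,\qquad \varphi^R_{A'}=(t-1)\varphi^R_A.
\]
The algebra $A'$ is elementary, and it is positively graded if $A$ is.
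\end{prp}
\begin{proof}
The last assertion is clear, with $\alpha$ and $\beta$ in degree one. Write $P'_j$ and $I'_j$ for the indecomposable projective and injective $A'$-modules. Put $C=C_A$ and $\delta=[P'_b]-[P'_i]$.

\medskip\noindent\emph{Step 1.}
For an $A$-module $X$, put $\Ind X=X\otimes_AeA'=X\oplus Xe_i\alpha$. This functor is exact and sends $P_j$ to $P'_j$. Hence
\begin{equation}\label{eq:K0}
 K_0(\per A')=\Ind K_0(\per A)\oplus\bbZ\delta.
\end{equation}
By \eqref{eq:basis}, $P'_b$ and $P'_i$ have the same dimension vector. So the radical of $K_0(\per A')$ is the direct sum of $\bbZ\delta$ and the image of the radical of $K_0(\per A)$.

\medskip\noindent\emph{Step 2.}
Call an $A'$-module $Y$ \emph{exact} if the maps $\alpha:Ye_i\to Ye_b$ and $\beta:Ye_b\to Ye_i$ satisfy $\ker\alpha=\im\beta$ and $\ker\beta=\im\alpha$. For such a module, choose a complement $V$ of $\im\alpha$ in $Ye_b$. Then $\beta$ is injective on $V$, $\dim V=\rk\beta$, and $\dim Ye_b=\dim Ye_i$. Consider the complex
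\begin{equation}\label{eq:resolution}
 0\longrightarrow V\otimes_kP'_i\longrightarrow
 \Ind(Ye)\oplus(V\otimes_kP'_b)\longrightarrow Y\longrightarrow0.
\end{equation}
The first map is $v\otimes p\mapsto(v\beta\otimes p,\,-v\otimes\beta p)$, and the second is given by the action on $Y$.

The image of the second map contains $Ye$, $\im\alpha$ and $V$, so this map is surjective. The kernel of $p\mapsto\beta p$ on $P'_i$ is $k\alpha$, and $v\beta\otimes\alpha\ne0$ for $v\ne0$. So the first map is injective. Counting dimensions shows that \eqref{eq:resolution} is exact. Thus, if $Ye$ has finite projective dimension over $A$, then $Y$ has finite projective dimension over $A'$, and
\begin{equation}\label{eq:class}
 [Y]=\Ind[Ye]+(\rk\beta)\,\delta.
\end{equation}

\medskip\noindent\emph{Step 3.}
The actions of $\alpha$ and $\beta$ on $I'_j=D(A'e_j)$ are dual to the left multiplications
\[
 \alpha:e_bA'e_j\longrightarrow e_iA'e_j,\qquad
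 \beta:e_iA'e_j\longrightarrow e_bA'e_j.
\]
For $j\ne b$, the first map is zero and the second is an isomorphism of rank $C_{ij}$. Moreover $I'_je\cong I_j$. For $j=b$, the first map has image $k\alpha$ and kernel $\beta(e_iAe_i/ke_i)\alpha$. These two spaces are the kernel and the image of the second map, which has rank $C_{ii}-1$. Moreover $I'_be\cong I_i$.

So every $I'_j$ is exact, and it has finite projective dimension by Step~2. The opposite of $A'$ arises from $A^{\mathrm{op}}$ by the same construction. Hence $A'$ is Gorenstein. By \eqref{eq:class},
\[
 [I'_j]=\Ind[I_j]+C_{ij}\delta\quad(j\ne b),\qquad
 [I'_b]=\Ind[I_i]+(C_{ii}-1)\delta.
\]
It follows that $\Phi_{A'}\delta=[I'_i]-[I'_b]=\delta$, and that $\Phi_{A'}$ induces $\Phi_A$ on the quotient of \eqref{eq:K0} by $\bbZ\delta$. With the description of the radical in Step~1, this gives both formulas.
\end{proof}

For $A=k$, the algebra $A'$ is the Nakayama algebra with Coxeter polynomial $t^2-1$ considered in \cite[Example~3.6]{Mroz}.

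\section{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.1}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1.}
The conditions are necessary. In (i) this follows from \eqref{eq:realize}. In (ii), Proposition~\ref{prp:graded} shows that $f$ is palindromic or antipalindromic. An algebra with one simple module has nonsingular Cartan matrix, so $t-1$ does not occur.

In Steps~2--4 we assume that $f$ is palindromic. We construct an elementary positively graded Gorenstein algebra $A$ with $\det C_A\ne0$ and $\varphi_A=f$.

\medskip\noindent\emph{Step 2.}
Suppose that $f$ has odd degree, and take $g=f$ in Section~\ref{sec:lattices}. By Lemma~\ref{lem:odd} and Proposition~\ref{prp:unimodular}, the lattice $(R,\chi)$ is realized by an elementary positively graded algebra of finite global dimension. Its Coxeter polynomial is $f$ by \eqref{eq:realize}.

\medskip\noindent\emph{Step 3.}
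Suppose that $f$ has degree $2d+2$, and put $m=f(-1)$. The polynomial $f-m(-t)^{d+1}$ is monic and palindromic, and it vanishes at $-1$. Hence
\[
 f=(t+1)g+m(-t)^{d+1}
\]
for a monic palindromic $g\in\bbZ[t]$ of degree $2d+1$.

If $m=0$, take the product of $k$ with the algebra constructed for $g$ in Step~2. If $m\ne0$, then $f=\varphi_{L_m}$ by Lemma~\ref{lem:even}. Let $m>0$. The set where $\chi(y,y)>0$ is open and nonempty by Lemma~\ref{lem:odd}, so it contains a vector with $w(y)\ne0$. This vector satisfies \eqref{eq:positive} for $L_m=L((m),w,\chi)$. Proposition~\ref{prp:gluing} gives the algebra.

\medskip\noindent\emph{Step 4.}
Let $m<0$, and put $a=2-m\ge3$. If $d=0$, then $f=t^2+at+1$. If $g=(t+1)(t-1)^2$, then
\[
 f=(t^2-1)^2+mt^2=t^4-at^2+1.
\]
Both are realized by Proposition~\ref{prp:special}. In all other cases Lemma~\ref{lem:negative} applies, and $L_m$ and $-L_m$ both have polynomial $f$. This completes the proof of (i).

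\medskip\noindent\emph{Step 5.}
Let $f\neq t-1$ be antipalindromic. Then $f(1)=0$, so $f=(t-1)f_1$ with $f_1$ monic and palindromic of positive degree. Steps~2--4 give an algebra $A$ with $\varphi_A=f_1$ and $\varphi_A^R=1$. By Proposition~\ref{prp:cycle}, the algebra $A'$ is elementary, positively graded and Gorenstein, with $\varphi_{A'}=f$. Since $\varphi_{A'}^R=t-1$, its Cartan matrix has corank one.
\end{proof}

\section{Singular and numerical factors}\label{sec:factors}
Theorem~\ref{thm:main} also describes the two factors in Mr\'oz's decomposition $\varphi_A=\varphi_A^R\varphi_A^N$. For the numerical factor no grading is needed.

\begin{cor}\label{cor:factors}
Let $f\in\bbZ[t]$ be monic of positive degree.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The polynomial $f$ is the numerical Coxeter polynomial of a Gorenstein $k$-algebra if and only if it is palindromic.
\item The polynomial $f$ is the singular Coxeter polynomial of a positively graded Gorenstein $k$-algebra if and only if it is palindromic or antipalindromic.
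\end{enumerate}
\end{cor}
\begin{proof}
(i) Necessity is part of \cite[Theorem~A]{Mroz}. Sufficiency follows from Theorem~\ref{thm:main}(i), because $\varphi_A^N=\varphi_A$ when $\det C_A\ne0$.

(ii) Necessity follows from (i) and Proposition~\ref{prp:graded}. Conversely, let $f$ be palindromic. Choose an elementary positively graded Gorenstein algebra $A$ with $\det C_A\ne0$ and $\varphi_A=f$. Let $Q=\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$, and put $B=A\otimes_k\La_Q$ with $\La_Q$ as in Lemma~\ref{lem:selfinj}. Then $B$ is elementary and positively graded. Since $DB\cong DA\otimes_kD\La_Q$, it is Gorenstein, and
\[
 C_B=C_A\otimes Q,\qquad N_B=N_A\otimes1.
\]
The radical of $K_0(\per B)$ is $K_0(\per A)\otimes\bbZ(1,-1)$. Hence $\varphi_B^R=f$.

If $f=(t-1)f_1$ is antipalindromic, apply Proposition~\ref{prp:cycle} to the algebra $B$ just constructed for $f_1$. When $f_1=1$, apply it to $k$.
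\end{proof}

\begin{rmk}
Suppose that $C_A$ has corank at most one. Then $\varphi_A^R$ is $1$ or $t\pm1$, so $\varphi_A$ is palindromic or antipalindromic. Thus Theorem~\ref{thm:main}(ii) also holds with ``positively graded'' replaced by ``with Cartan matrix of corank at most one''. By Proposition~\ref{prp:graded}, a Gorenstein algebra whose Coxeter polynomial is outside this list would have identically zero graded Cartan determinant for every nonnegative grading. We do not know whether such a Coxeter polynomial exists.
\end{rmk}

\end{document}
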